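\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\levi}{i\partial\bar\partial}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{pro*}{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\title{Quotients of the crown domain by arbitrary discrete groups.}
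\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xi$ be the crown domain of an irreducible Riemannian symmetric space $G/K$ of the non-compact type. We prove that $\Xi/\Gamma$ is Stein for every discrete group $\Gamma$ of isometries of $G/K$, and for every virtually abelian discrete group of biholomorphisms of $\Xi$. All discrete quotients of $\Xi$ are Stein if and only if $\Xi$ is not Hermitian symmetric. We also prove that $\Xi$ is hyperconvex and complete Kobayashi hyperbolic.
\end{abstract}

\section*{Introduction}

Let $G/K$ be an irreducible Riemannian symmetric space of the non-compact type. Its crown domain $\Xi$, introduced by D.~N.~Akhiezer and S.~G.~Gindikin (\cite{AkGi90}), is an invariant neighborhood of $G/K$ in $G^\C/K^\C$ on which the isometry group $\Iso(G/K)$ acts properly by biholomorphisms. D.~Burns, S.~Halverscheid and R.~Hind (\cite{BHH03}) proved that $\Xi$ is Stein and Kobayashi hyperbolic. They also proved that either $\Xi$ is a Hermitian symmetric space or it is \emph{rigid}, meaning that $\Aut(\Xi)=\Iso(G/K)$. The crown of $SL(n,\R)/SO(n)$, for instance, is rigid when $n>2$.

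We study the following question: for which discrete groups $\Gamma$ acting properly on $\Xi$ is the complex space $\Xi/\Gamma$ Stein? The answer is known to be positive for cocompact lattices of $G$ (\cite[Cor.~7]{BHH03}). S.~Vitali (\cite{Vit14}) showed that it is positive for cyclic groups, and for discrete nilpotent subgroups of the factor $N\!A$ of an Iwasawa decomposition. When $\Xi$ is Hermitian symmetric, her theorem rests on the result of C.~Miebach (\cite{Mie10}) that cyclic quotients of bounded homogeneous domains are Stein. Later Miebach (\cite{Mie24}) studied unipotent groups acting on such domains, and determined those with Stein quotient for the ball and the Lie ball. These results do not cover groups such as $SL(n,\Z)$, or Zariski dense subgroups of $G$ of infinite covolume.

It turns out that for groups of isometries no hypothesis is needed. We prove

\begin{thm*}
Let $\Xi$ be the crown domain of an irreducible Riemannian symmetric space $G/K$ of the non-compact type.
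\begin{itemize}
\item[{\rm(i)}] $\Xi/\Gamma$ is Stein for every discrete subgroup $\Gamma$ of $\Iso(G/K)$.
\item[{\rm(ii)}] $\Xi/\Gamma$ is Stein for every virtually abelian discrete subgroup $\Gamma$ of $\Aut(\Xi)$.
\item[{\rm(iii)}] If $\Xi$ is not rigid, then $\Aut(\Xi)$ has a discrete subgroup $\Gamma\cong\Z^2\rtimes\Z$ such that $\Xi/\Gamma$ is not Stein.
\end{itemize}
In particular, $\Xi$ is rigid if and only if every proper holomorphic action of a discrete group on $\Xi$ has a Stein quotient.
\end{thm*}

In (i) the group may have torsion and need not be finitely generated. Part (ii) contains the main theorem of \cite{Vit14}. We prove it for all bounded homogeneous domains as well (Thm.~\ref{ABELIAN}), which extends the main theorem of \cite{Mie10} from cyclic to abelian groups.

The method of \cite{Vit14} is to embed $\Xi/\Gamma$ in the quotient by $\Gamma$ of the universal complexification of $N\!A$. As is shown there, the latter quotient is Stein only if $\Gamma$ is nilpotent. We use instead a general principle (Thm.~\ref{DESCENT}): if a properly acting Lie group has an invariant strictly plurisubharmonic function which exhausts the orbit space, then so does each of its closed subgroups. Its proof adds a smoothed distance function to a rapidly growing function of the given exhaustion. This device is familiar from the study of covering spaces (see e.g. \cite{Nap90}); here the necessary uniform bounds come from the ambient Lie group. For (ii) we combine the principle with the fibration by balls used in \cite{Mie10}. The group in (iii) is a cusp group of a Hilbert modular surface.

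In \cite{Vit14} it is also shown that $\Xi$ is taut, while its complete hyperbolicity is left open both there and in \cite{BHH03}. From the complex convexity theorem of S.~Gindikin and B.~Kr\"otz (\cite{GiKr02}) we deduce (Prop.~\ref{COMPLETE})

\begin{pro*}
Every crown domain is hyperconvex and complete Kobayashi hyperbolic.
\end{pro*}

Two problems are not settled here. For Hermitian symmetric $\Xi$ we do not classify all discrete subgroups of $\Aut(\Xi)$ with Stein quotient. Nor do we decide whether cyclic quotients of arbitrary simply connected bounded Stein domains are Stein (cf. \cite{MiOe09}, \cite{Vit14}).

Section 1 collects some facts on invariant exhaustions, and Section 2 contains the general principle. In Section 3 we construct an exhaustion of the crown domain and prove its completeness. Section 4 deals with abelian groups acting on bounded homogeneous domains. The proof of the main theorem is completed in Section 5.

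\section{Preliminaries.}

Manifolds and Lie groups are second countable, and Lie groups may be disconnected or discrete. All actions on complex manifolds are left actions by biholomorphisms. If a discrete group $\Gamma$ acts properly on a complex manifold $X$, then by a theorem of H.~Cartan the orbit space $X/\Gamma$ is a normal complex space. Closed subgroups of the automorphism group of a Kobayashi hyperbolic manifold act properly.

\begin{defi} (cf. \cite{HeSt20})
Let a Lie group $H$ act properly on a complex manifold $X$. An \emph{$H$-exhaustion} is a continuous, $H$-invariant function $u:X\to[0,\infty)$ such that every sublevel set $\{u\le c\}$ is contained in $H\cdot C$ for some compact set $C$. We say that $(X,H)$ has \emph{property} (S) if there is a smooth, strictly plurisubharmonic $H$-exhaustion of $X$.
\end{defi}

\begin{lemma}\label{LEVI}
Let a discrete group $\Gamma$ act properly on $X$. If $(X,\Gamma)$ has property {\rm(S)}, then $X/\Gamma$ is Stein. If the action is free, the converse holds.
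\end{lemma}

\begin{proof}
For free actions this is Grauert's solution of the Levi problem. In general, let $u$ be as in (S). It induces a continuous exhaustion of $X/\Gamma$. The image of a point $x$ has a neighborhood $V/\Gamma_x$, with $\Gamma_x$ finite, which is embedded in some $\C^N$ by an invariant holomorphic map $p:V\to\C^N$. After shrinking $V$, the function $u-\varepsilon|p|^2$ is plurisubharmonic for some $\varepsilon>0$.

A germ of a holomorphic disc in $V/\Gamma_x$ lifts to $V$ after a substitution $\tau\mapsto\tau^k$. Hence the function induced by $u-\varepsilon|p|^2$ on $V/\Gamma_x$ is subharmonic on all discs, and so it is plurisubharmonic by \cite[Thm.~5.3.1]{FoNa80}. Thus $X/\Gamma$ has a continuous, strictly plurisubharmonic exhaustion. Such a complex space is Stein (\cite{Nar62}).
\end{proof}

The next lemma is the averaging argument of J.-J.~Loeb (\cite{Loe85}).

\begin{lemma}\label{AVERAGE}
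Let $H$ act properly on $X$, and let $L$ be a discrete cocompact subgroup or an open subgroup of finite index of $H$. If $(X,L)$ has property {\rm(S)}, then so has $(X,H)$.
\end{lemma}

\begin{proof}
In both cases $L\backslash H$ is compact and carries a right $H$-invariant probability measure $\mu$. Given a smooth, strictly plurisubharmonic $L$-exhaustion $v$, set $u(x)=\int_{L\backslash H}v(hx)\,d\mu(Lh)$. This function is smooth, strictly plurisubharmonic and $H$-invariant. If $u(x)\le c$, then $v(hx)\le c$ for some $h\in H$. So $\{u\le c\}\subset H\cdot\{v\le c\}$, and $u$ is an $H$-exhaustion.
\end{proof}

Finally, a locally Stein open subset of a Stein manifold is Stein (\cite{DoGr60}). This has the following consequence (see \cite[Sect.~5]{Vit14}).

\begin{lemma}\label{DG}
Let a discrete group $\Gamma$ act freely and properly on a Stein manifold $X$, with $X/\Gamma$ Stein. Then $U/\Gamma$ is Stein for every $\Gamma$-invariant Stein domain $U$ of $X$.
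\end{lemma}

\section{Subgroups of properly acting Lie groups.}

Lemma~\ref{AVERAGE} passes from a group to a larger one, and requires cocompactness. In the opposite direction there is no restriction.

\begin{teo}\label{DESCENT}
Let a Lie group $H$ act properly on a complex manifold $X$, and assume that $(X,H)$ has property {\rm(S)}. Then $(X,L)$ has property {\rm(S)} for every closed subgroup $L$ of $H$. In particular, $X/\Gamma$ is Stein for every discrete subgroup $\Gamma$ of $H$.
\end{teo}

\begin{proof}
Let $u$ be a smooth, strictly plurisubharmonic $H$-exhaustion. For each integer $k\ge0$ choose a compact set $C_k$ with
$$H\cdot C_k=\{k\le u\le k+1\}.$$
Let $dh$ be a left Haar measure on $H$.

\smallskip
\emph{Step 1: a cut-off function.} Choose smooth functions $b_k\ge0$, positive on $C_k$ and with compact support in $\{u>k-1\}$. The sum $b=\sum b_k$ is locally finite. If $C\subset X$ is compact, then $u$ is bounded on $H\cdot C$, so this set meets the supports of only finitely many $b_k$. By properness of the action,
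$$R(C):=\{h\in H:\ h^{-1}C\cap{\rm supp}\,b\ne\emptyset\}$$
is compact. Hence $m(x)=\int_Hb(h^{-1}x)\,dh$ is smooth. It is also positive and $H$-invariant. The function $\beta=b/m$ has the same support as $b$, and
\begin{equation}\label{ONE}
\int_H\beta(h^{-1}x)\,dh=1\qquad\text{for all }x\in X.
\end{equation}

\emph{Step 2: a smoothed distance from $L$.} By \cite{Str74}, the topology of $H$ is defined by a left-invariant distance $d$ whose closed balls are compact. Set $f(h)=\inf_{l\in L}d(h,l)$. For $l\in L$ and $g,h\in H$ one has
$$f(lh)=f(h),\qquad |f(gh)-f(g)|\le d(h,e).$$
Moreover, each sublevel set of $f$ is contained in $L\cdot B$ for some compact ball $B$. Define
$$\rho(x)=\int_Hf(h)\,\beta(h^{-1}x)\,dh.$$
This function is smooth, non-negative and $L$-invariant. By (\ref{ONE}) and the left invariance of $dh$, for every $g\in H$
$$\rho(gx)-f(g)=\int_H\big(f(gh)-f(g)\big)\,\beta(h^{-1}x)\,dh.$$
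At points $x\in C_k$, only the elements $h\in R(C_k)$ contribute to the right-hand side and to its derivatives in $x$. For these $h$, the factor $f(gh)-f(g)$ is bounded independently of $g$. Since $\levi u$ is positive definite on the compact set $C_k$, there is a constant $c_k>0$ such that, for all $g\in H$,
\begin{equation}\label{BOUNDS}
|\rho\circ g-f(g)|\le c_k\quad\text{and}\quad\levi(\rho\circ g)\ge-c_k\,\levi u\qquad\text{on }C_k.
\end{equation}
As $g$ is holomorphic and $u\circ g=u$, the second inequality means that
$$\levi\rho\ge-c_k\,\levi u\qquad\text{on }\{k\le u\le k+1\}.$$

\emph{Step 3: the exhaustion.} Choose a smooth convex function $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and $\chi'\ge c_k+1$ on $[k,k+1]$ for every $k$. Set $v=\rho+\chi\circ u$. This function is smooth and $L$-invariant, and
$$\levi v\ \ge\ \levi\rho+\chi'(u)\,\levi u\ \ge\ \levi u\ >\ 0.$$
Suppose that $v(z)\le c$. Then $\rho(z)\le c$ and $u(z)\le\chi(u(z))\le c$. Write $z=gx$ with $g\in H$, $x\in C_k$ and $k\le c$. By (\ref{BOUNDS}) one has $f(g)\le c+c_k$. Thus $g\in L\cdot B$ for a compact ball $B$ depending only on $c$, and
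$$\{v\le c\}\subset L\cdot\Big(B\cdot\bigcup_{k\le c}C_k\Big).$$
Hence $v$ is an $L$-exhaustion. The last assertion follows from Lemma~\ref{LEVI}.
\end{proof}

Together with Lemmas~\ref{LEVI} and \ref{AVERAGE}, the theorem shows that it is enough to test a single cocompact lattice.

\begin{cor}\label{ONELATTICE}
Let $H$ act properly on $X$, and let $\Lambda$ be a discrete cocompact subgroup of $H$ acting freely on $X$. If $X/\Lambda$ is Stein, then $(X,L)$ has property {\rm(S)} for every closed subgroup $L$ of $H$.
\end{cor}

\section{The crown domain.}

Let $G$ be a connected, non-compact, simple Lie group contained in its universal complexification $G^\C$, and let $G=N\!AK$ be an Iwasawa decomposition. Denote by $\fa$ the Lie algebra of $A$, by $\Sigma$ the set of restricted roots, and by $m_\alpha$ the multiplicity of $\alpha\in\Sigma$. With $p_0=eK^\C$, the crown domain is
$$\Xi=G\exp(i\omega)\cdot p_0\subset G^\C/K^\C,\qquad
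\omega=\{Y\in\fa:\ |\alpha(Y)|<\pi/2\ \text{ for all }\alpha\in\Sigma\}.$$
We use the following known facts.

\begin{itemize}
\item[(A)] The map $[g,Y]\mapsto g\exp(iY)\cdot p_0$ is a diffeomorphism from the open subset $G\times_K\Ad(K)\omega$ of the tangent bundle of $G/K$ onto $\Xi$. Through their differentials, the isometries of $G/K$ act on $\Xi$ by biholomorphisms, and this action of $\Iso(G/K)$ is proper (\cite{AkGi90}, \cite{BHH03}).
\item[(B)] A smooth $G$-invariant function $u$ on $\Xi$ is strictly plurisubharmonic if $Y\mapsto u(\exp(iY)\cdot p_0)$ has positive definite Hessian on $\omega$ (\cite[Thm.~10]{BHH03}).
\item[(C)] The map $(n,Z)\mapsto n\exp(Z)\cdot p_0$ is a biholomorphism from $N^\C\times(\fa+i\omega)$ onto an open set containing $\Xi$ (\cite{GiKr02}, \cite[Sect.~3]{Vit14}).
\item[(D)] The domain $\Xi$ is Kobayashi hyperbolic. If it is not rigid, it is a bounded symmetric domain whose rank is twice that of $G/K$ (\cite[Thm.~6, Prop.~8]{BHH03}).
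\end{itemize}

\begin{prop}\label{CROWNS}
The pair $(\Xi,\Iso(G/K))$ has property {\rm(S)}.
\end{prop}

\begin{proof}
By (A), the formula $u([g,Y])=-\log\det\cos(\ad\,Y)$ defines a smooth, $G$-invariant function on $\Xi$. For $Y\in\omega$,
$$u(\exp(iY)\cdot p_0)=-\sum_{\alpha\in\Sigma}m_\alpha\log\cos\alpha(Y).$$
The right-hand side is non-negative and has compact sublevel sets in $\omega$. Its Hessian $\sum m_\alpha(\cos\alpha(Y))^{-2}\,\alpha\otimes\alpha$ is positive definite, because $\Sigma$ spans $\fa^*$. By (B), $u$ is a strictly plurisubharmonic $G$-exhaustion. The image of $G$ in $\Iso(G/K)$ is the identity component, which has finite index. So Lemma~\ref{AVERAGE} applies.
\end{proof}

Recall that a Stein manifold is \emph{hyperconvex} if it has a continuous plurisubharmonic function $\psi<1$ such that $\{\psi\le s\}$ is compact for all $s<1$.

\begin{prop}\label{COMPLETE}
The crown domain is hyperconvex, and its closed Carath\'eodory balls are compact. In particular, it is complete Kobayashi hyperbolic.
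\end{prop}

\begin{proof}
By (C) there is a holomorphic map $\eta:\Xi\to\fa+i\omega$ determined by $z\in N^\C\exp(\eta(z))\cdot p_0$. Since $A$ normalizes $N^\C$, for $n\in N$, $X\in\fa$ and $Y\in\omega$ one has
\begin{equation}\label{ETA}
\eta(n\exp(X)z)=X+\eta(z),\qquad\eta(\exp(iY)\cdot p_0)=iY.
\end{equation}
The map $\tau\mapsto\tanh(\tau/2)$ is a biholomorphism from the strip $\{|{\rm Im}\,\tau|<\pi/2\}$ onto the unit disc. So for $k\in K$ and $\alpha\in\Sigma$ the function
$$f_{k,\alpha}(z)=\tanh\big(\tfrac12\alpha(\eta(kz))\big)$$
maps $\Xi$ holomorphically to the disc, and it vanishes at $p_0$. As $K$ is compact, $\psi=\max_{k,\alpha}|f_{k,\alpha}|$ is continuous, plurisubharmonic and smaller than $1$.

We claim that $\{\psi\le s\}$ is compact for $0\le s<1$. Since $\Sigma$ spans $\fa^*$, the set
$$Q=\{Z\in\fa+i\omega:\ |\tanh(\alpha(Z)/2)|\le s\ \text{ for all }\alpha\in\Sigma\}$$
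is compact. Hence so is the subset $C=K\exp(i\,{\rm Im}\,Q)\cdot p_0$ of $\Xi$. Let $z=g\exp(iY)\cdot p_0$ satisfy $\psi(z)\le s$, that is, $\eta(Kz)\subset Q$.

First choose $k\in K$ with $kg\in N\!A$. By (\ref{ETA}), $Y={\rm Im}\,\eta(kz)$ belongs to ${\rm Im}\,Q$. Next write $g=k_1\exp(X)k_2$, with $k_1,k_2\in K$ and $X\in\fa$. Then $z=k_1\exp(X)y$ for some $y\in C$, and (\ref{ETA}) gives
$$X=\eta(k_1^{-1}z)-\eta(y)\in Q-\eta(C).$$
Thus $z$ lies in the compact set $K\exp\big(\fa\cap(Q-\eta(C))\big)\cdot C$. This proves the claim, so $\Xi$ is hyperconvex.

The Carath\'eodory pseudodistance satisfies $\tanh c_\Xi(p_0,z)\ge\psi(z)$, so its closed balls are compact. The Kobayashi distance dominates $c_\Xi$. Therefore its closed balls are compact too, and it is complete.
\end{proof}

\section{Abelian groups acting on bounded homogeneous domains.}

By (D), the crown domains which are not rigid are covered by the following result. Its proof takes up this section.

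\begin{teo}\label{ABELIAN}
Let $D$ be a bounded homogeneous domain and let $\Gamma$ be a discrete subgroup of $\Aut(D)$ with an abelian subgroup of finite index. Then $D/\Gamma$ is Stein.
\end{teo}

We recall the structure theory from \cite{Kan67}, \cite{Vin61} and \cite{Pya69}; a summary is given in \cite[Sect.~2]{Mie10}. The group $\Aut(D)$ has finitely many components, and $\Aut(D)^0$ is isomorphic to the identity component of a real linear algebraic group. Any maximal connected triangular subgroup $S$ of $\Aut(D)^0$ acts simply transitively on $D$, and its exponential map is a diffeomorphism.

The Lie algebra $\s$ of $S$ is a normal $j$-algebra. It is the sum of an abelian subalgebra $\fc$ and of root spaces for $\fc$. For a suitable basis $\alpha_1,\dots,\alpha_r$ of $\fc^*$, the roots are among
$$\alpha_k,\qquad\tfrac12\alpha_k,\qquad\tfrac12(\alpha_l\pm\alpha_k)\quad(k<l),$$
and the root space of $\alpha_k$ is a line $\R\xi_k$. Write $\s=U\oplus V\oplus\fl$, where
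\begin{itemize}
\item $U$ is the sum of the root spaces of the $\frac12(\alpha_l+\alpha_k)$, $k\le l$;
\item $V$ is the sum of the root spaces of the $\frac12\alpha_k$, each of which is a complex vector space;
\item $\fl$ is the sum of $\fc$ and of the root spaces of the $\frac12(\alpha_l-\alpha_k)$, $k<l$.
\end{itemize}
With the usual normalization of the $\xi_k$, the orbit $\Omega=\Ad(\exp\fl)(\xi_1+\dots+\xi_r)$ is an open convex cone in $U$ whose closure contains no line. The domain $D$ is $S$-equivariantly biholomorphic to the convex Siegel domain
$$\{(z,v)\in E:\ {\rm Im}\,z-\Phi(v,v)\in\Omega\},\qquad E=U^\C\times V,$$
where $\Phi$ is a Hermitian map with $\Phi(v,v)\in\overline\Omega$. Here $S$ acts on $E$ by complex affine maps, $\exp\fl$ acting through $\Ad$ and $\exp U$ by translations. From now on we identify $D$ with this Siegel domain, and elements of $\s$ with affine vector fields on $E$.

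\medskip
We need the fibration of \cite{Mie10} in coordinates. Define $\delta\in\fc$ by $\alpha_r(\delta)=2$ and $\alpha_k(\delta)=0$ for $k<r$. The eigenspaces of $\ad\,\delta$ give a grading
$$\s=\s^0\oplus\s^1\oplus\s^2,\qquad\s^0=\R\delta\oplus\s',\qquad\s^2=\R\xi_r.$$
Here $\s'$ is the sum of $\ker\alpha_r$ and of the root spaces not involving $\alpha_r$. It is a normal $j$-algebra of rank $r-1$ and it commutes with $\xi_r$. In the same way $E=\C\times\C^m\times E'$, with coordinates $(\zeta,w,t)$ such that
$$\exp(s\delta)\cdot(\zeta,w,t)=(e^{2s}\zeta,e^sw,t),\qquad\xi_r=\partial_\zeta.$$
Give $\zeta,w,t$ the weights $2,1,0$. An element of $\s^k$ is an affine vector field which lowers weights by $k$. Therefore
\begin{equation}\label{FIELDS}
\begin{array}{ll}
X=(A_Xw)\,\partial_w+a_X(t)\,\partial_t&\text{for }X\in\s',\\[3pt]
X=\ell_X(w)\,\partial_\zeta+\beta_X(t)\,\partial_w&\text{for }X\in\s^1\oplus\s^2,
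\end{array}
\end{equation}
with $A_X$ linear and $a_X,\ell_X,\beta_X$ affine. So the $S$-action descends to $\C^m\times E'$ and to $E'$, and the ideal $\fb=\R\delta\oplus\s^1\oplus\s^2$ acts trivially on $E'$. The projection $\pi:E\to E'$ maps $D$, which is the $S$-orbit of $i(\xi_1+\dots+\xi_r)$, onto the orbit of $i(\xi_1+\dots+\xi_{r-1})$ under $\exp\s'$. This orbit is the Siegel domain $D'$ of $\s'\cong\s/\fb$, and it is a point if $r=1$.

We also note that
\begin{equation}\label{HALF}
{\rm Im}\,\zeta>0\quad\text{on }D.
\end{equation}
Indeed, if $y\in\overline\Omega$ has $\xi_r$-component $y_r$, then $y_r\xi_r=\lim_{s\to\infty}e^{-2s}\Ad(\exp s\delta)y$ belongs to $\overline\Omega$. In particular $\xi_r\in\overline\Omega$. As $\overline\Omega$ contains no line, $y_r\ge0$ on $\overline\Omega$. Hence ${\rm Im}\,\zeta\ge0$ on $D$, and the inequality is strict because $D$ is open.

\begin{defi}
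Let $\h$ be an abelian subalgebra of $\s$. An \emph{Abel map} for $\h$ is a holomorphic map $F:D\to\h^\C$ such that
\begin{equation}\label{ABEL}
F(\exp(X)z)=F(z)+X\qquad\text{for all }X\in\h,\ z\in D.
\end{equation}
\end{defi}

We let lattices of $\h$ act on $D$ through the exponential map. These actions are free and proper.

\begin{lemma}\label{GRAPH}
If $\h$ has an Abel map $F$, then $D/\Lambda$ is Stein for every lattice $\Lambda$ of $\h$.
\end{lemma}

\begin{proof}
The complex flows of the commuting affine fields in $\h$ define an action of $\h^\C$ on $E$. Let $\Lambda$ act on $E\times\h^\C$ diagonally, by translations on the second factor. The biholomorphism $(z,Z)\mapsto(\exp(-Z)z,Z)$ shows that
$$(E\times\h^\C)/\Lambda\cong E\times(\h^\C/\Lambda)\cong E\times(\C^*)^{\dim\h}.$$
By Lemma~\ref{DG}, $(D\times\h^\C)/\Lambda$ is Stein. The graph of $F$ embeds $D/\Lambda$ in it as a closed submanifold.
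\end{proof}

\begin{prop}\label{EXISTS}
Every abelian subalgebra $\h$ of $\s$ has an Abel map.
\end{prop}

\begin{proof}
We argue by induction on the rank $r$. For $r=0$ there is nothing to prove.

\smallskip
\emph{Case 1: $\h\cap\fb$ is not contained in $\s^1\oplus\s^2$.} Then $\h$ contains an element $\delta+X_1+X_2$ with $X_k\in\s^k$. This element is mapped to $\delta$ by $\Ad(\exp\frac12X_2)\Ad(\exp X_1)$. The statement is invariant under conjugation, so we may assume that $\delta\in\h$. Then $\h\subset\s^0$, and hence $\h=\R\delta\oplus\h'$ with $\h'\subset\s'$. Let $F'$ be an Abel map for $\h'$ on $D'$. By (\ref{FIELDS}) and (\ref{HALF}),
$$F(\zeta,w,t)=\tfrac12(\log\zeta)\,\delta+F'(t)$$
is an Abel map for $\h$.

\smallskip
\emph{Case 2: $\h\cap\fb\subset\s^1\oplus\s^2$.} Write $\h=\h_0\oplus\h_1\oplus\h_2$, with $\h_2=\h\cap\s^2$ and $\h_1\oplus\h_2=\h\cap\fb$. We construct the three components of $F$ in turn.

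The algebra $\h_0$ embeds in $\s/\fb\cong\s'$. By induction it has an Abel map $F_0:D'\to\h_0^\C$. Fix a lattice $\Lambda_0$ of $\h_0$ and consider the fiber bundles
$$P=(\C\times\C^m\times D')/\Lambda_0\ \longrightarrow\ Q=(\C^m\times D')/\Lambda_0\ \longrightarrow\ M=D'/\Lambda_0.$$
The base $M$ is Stein by Lemma~\ref{GRAPH}. By (\ref{FIELDS}), $Q\to M$ is a holomorphic bundle of affine spaces. By Cartan's Theorem B it has a section, which identifies it with its associated vector bundle. In particular $Q$ is Stein.

For $X\in\h_1$, the element $\exp X$ acts on $\C^m\times D'$ by $(w,t)\mapsto(w+\beta_X(t),t)$ and commutes with $\Lambda_0$. So $\beta_X$ is a holomorphic section of the vector bundle $Q$. We claim that the resulting bundle map $M\times\h_1^\C\to Q$ is injective on every fiber.

Suppose that $\beta_X(t)+i\beta_Y(t)=0$ with $X,Y\in\h_1$ and $t\in D'$. Pick $z\in D$ with $\pi(z)=t$. By (\ref{FIELDS}) the vector $X(z)+iY(z)$ is a complex multiple of $\partial_\zeta$. So there are $X'\in X+\s^2$ and $Y'\in Y+\s^2$ with $X'(z)+iY'(z)=0$. The fields $X'$ and $Y'$ commute, since $\s^2$ is central in $\s^1\oplus\s^2$. It follows that
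$$\exp\big((a+ib)Y'\big)z=\exp(aY'-bX')z\in D\qquad\text{for all }a,b\in\R.$$
This entire curve is constant by Liouville's theorem (cf. \cite[Sect.~2]{Mie24}). Hence $X'(z)=Y'(z)=0$. As $S$ acts freely, $X'=Y'=0$. Thus $X,Y\in\h_1\cap\s^2=\{0\}$, and the claim is proved.

By Theorem B again, the bundle map has a holomorphic left inverse. This gives a holomorphic map $F_1:Q\to\h_1^\C$ with $F_1(\exp(X)q)=F_1(q)+X$ for $X\in\h_1$. We also regard $F_1$ as a map on $P$.

If $\h_2=\{0\}$, set $F_2=0$. Otherwise $\partial_\zeta\in\h$, so the complex translations in $\zeta$ commute with $\h$. They make $P\to Q$ a principal $\C$-bundle, which is trivial since $Q$ is Stein. So there is a holomorphic function $f$ on $P$ with $\partial_\zeta f=1$. The complex flows of $\h_1$ preserve $t$ and commute with $\Lambda_0$ and $\partial_\zeta$. Hence $\h_1^\C$ acts on $P$, and we can set
$$F_2(p)=f\big(\exp(-F_1(p))\,p\big)\,\xi_r.$$
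This map is invariant under $\h_1$, and $F_2(\exp(X)p)=F_2(p)+X$ for $X\in\h_2$.

Pull the three maps back to $D$. Then $F_0$ is invariant under $\h_1\oplus\h_2$, $F_1$ under $\Lambda_0\oplus\h_2$, and $F_2$ under $\Lambda_0\oplus\h_1$. Therefore $\widetilde F=F_0+F_1+F_2$ satisfies (\ref{ABEL}) for all $X\in\Lambda_0\oplus\h_1\oplus\h_2$. Averaging with respect to the normalized Haar measure of the torus $\h_0/\Lambda_0$, we obtain the Abel map
\[
F(z)=\int_{\h_0/\Lambda_0}\big(\widetilde F(\exp(X)z)-X\big)\,dX.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ABELIAN}]
Choose an abelian subgroup $\Gamma_0\subset\Aut(D)^0$ of finite index in $\Gamma$. Let $L$ be the identity component, in the Lie group topology, of its real Zariski closure. Then $L$ is a closed abelian subgroup of $\Aut(D)^0$, and $\Gamma_1=\Gamma_0\cap L$ has finite index in $\Gamma$.

By the Jordan decomposition, $L=T\times H$, where $T$ is a compact torus and $H$ is connected and triangular. Choose the maximal triangular group $S$ so that it contains $H$. Let $\Lambda$ be a lattice of $H\cong\R^k$. By Proposition~\ref{EXISTS} and Lemma~\ref{GRAPH}, $D/\Lambda$ is Stein. Since $\Lambda$ is cocompact in $L$, Corollary~\ref{ONELATTICE} shows that $(D,\Gamma_1)$ has property (S). By Lemma~\ref{AVERAGE} so has $(D,\Gamma)$, and Lemma~\ref{LEVI} concludes the proof.
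\end{proof}

\section{Quotients of crown domains by discrete groups.}

\subsection{A metabelian group with non-Stein quotient.}

It is classical that the cusps of Hilbert modular surfaces are pseudoconcave ends. This gives an obstruction in every symmetric domain of higher rank.

\begin{prop}\label{CUSP}
Let $D$ be a bounded symmetric domain of rank at least two. Then $\Aut(D)$ has a discrete subgroup $\Gamma\cong\Z^2\rtimes\Z$ such that $D/\Gamma$ is not Stein.
\end{prop}

\begin{proof}
Let $\HH$ be the upper half-plane. The polydisc theorem (see \cite{Wol72}) provides a homomorphism $SL(2,\R)^2\to\Aut(D)$ and an equivariant, closed, holomorphic embedding $\HH^2\to D$. Let $H\cong\R^2\rtimes\R$ be the connected subgroup of $SL(2,\R)^2$ which acts on $\HH^2$ by
$$(z_1,z_2)\mapsto(e^sz_1+b_1,\ e^{-s}z_2+b_2),\qquad s,b_1,b_2\in\R.$$
This action is free and proper, so $H$ embeds in $\Aut(D)$ as a closed subgroup. Let $\Gamma$ consist of the elements for which $e^s$ is an integral power of $3+2\sqrt2$ and $(b_1,b_2)=(p+q\sqrt2,\,p-q\sqrt2)$ with $p,q\in\Z$. It is a torsion-free cocompact lattice of $H$, and so it acts freely on $D$.

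Suppose that $D/\Gamma$ is Stein. By Corollary~\ref{ONELATTICE}, $D$ has a smooth, strictly plurisubharmonic $H$-exhaustion. Its restriction to $\HH^2$ has the form $\varphi(y_1y_2)$, where $y_k={\rm Im}\,z_k$ and $\varphi(\tau)\to\infty$ as $\tau\to\infty$. Strict plurisubharmonicity means that this function of $(y_1,y_2)$ has positive definite Hessian. So for all $y>0$
$$0<\frac{d^2}{d\sigma^2}\Big|_{\sigma=0}\varphi\big((y+\sigma)(y-\sigma)\big)=-2\varphi'(y^2).$$
Thus $\varphi$ is decreasing, a contradiction.
\end{proof}

\subsection{The main result.}

\begin{teo}\label{MAIN}
Let $\Xi$ be the crown domain of an irreducible Riemannian symmetric space $G/K$ of the non-compact type.
\begin{itemize}
\item[{\rm(i)}] $\Xi/\Gamma$ is Stein for every discrete subgroup $\Gamma$ of $\Iso(G/K)$.
\item[{\rm(ii)}] $\Xi/\Gamma$ is Stein for every virtually abelian discrete subgroup $\Gamma$ of $\Aut(\Xi)$.
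\item[{\rm(iii)}] If $\Xi$ is not rigid, then $\Aut(\Xi)$ has a discrete subgroup $\Gamma\cong\Z^2\rtimes\Z$ such that $\Xi/\Gamma$ is not Stein.
\end{itemize}
In particular, $\Xi$ is rigid if and only if every proper holomorphic action of a discrete group on $\Xi$ has a Stein quotient.
\end{teo}

\begin{proof}
Part (i) follows from Proposition~\ref{CROWNS} and Theorem~\ref{DESCENT}. If $\Xi$ is rigid, (ii) is a special case of (i). If it is not, then by (D) it is a bounded symmetric domain of rank at least two. In that case (ii) is Theorem~\ref{ABELIAN} and (iii) is Proposition~\ref{CUSP}. A discrete group acting properly on $\Xi$ has discrete image in $\Aut(\Xi)$, so the last assertion follows from (i) and (iii).
\end{proof}

\begin{rmk}
In (ii) one cannot replace ``abelian'' by ``nilpotent'' either. The crown of the ball $\mathbb B^2$ is $\mathbb B^2\times\overline{\mathbb B^2}$, the bar denoting the opposite complex structure. Let $\Gamma$ be a lattice of the Heisenberg group $N\subset SU(2,1)$. The quotient $\mathbb B^2/\Gamma$ is not Stein (see \cite{Mie24}). So the action of $\Gamma$ on the first factor alone has a non-Stein quotient. By (i), the diagonal action of the same group has a Stein quotient.
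\end{rmk}

For Hermitian symmetric crown domains, part (i) remains true if $G/K$ is replaced by any totally real, totally geodesic submanifold $Y$. For groups acting cocompactly on $Y$ this is due to B.-Y.~Chen (\cite[Prop.~3.2]{Che13}); geometrically finite quotients of the ball are studied by W.~Sarem (\cite{Sar24}). Theorem~\ref{DESCENT} makes finiteness assumptions unnecessary.

\begin{prop}
Let $D$ be a bounded symmetric domain. Let $Y$ be a closed, connected, totally geodesic submanifold with $T_yY\cap iT_yY=\{0\}$ for all $y\in Y$. Then $D/\Gamma$ is Stein for every discrete subgroup $\Gamma$ of $\Aut(D)$ which preserves $Y$.
\end{prop}

\begin{proof}
The stabilizer $H$ of $Y$ in $\Aut(D)$ is closed. It contains the geodesic symmetries at the points of $Y$, so it is transitive on $Y$. As $D$ is a Hadamard manifold, $u={\rm dist}(\,\cdot\,,Y)^2$ is a smooth $H$-exhaustion. By Theorem~\ref{DESCENT} it is enough to check that $u$ is strictly plurisubharmonic.

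Let $\xi\in T_xD$, and let $\gamma:[0,1]\to D$ be the geodesic to $x$ from the nearest point $y$ of $Y$. Since $Y$ is totally geodesic, the second variation formula has no boundary terms and gives
$$\tfrac12\,{\rm Hess}\,u(\xi,\xi)=\int_0^1\big(|W'|^2-\langle R(W,\dot\gamma)\dot\gamma,W\rangle\big)\,ds,$$
where $W$ is a Jacobi field along $\gamma$ with $W(0)\in T_yY$ and $W(1)=\xi$. The curvature is non-positive. So the integral is non-negative, and it vanishes only if $\xi$ is the parallel transport of a vector of $T_yY$.

The metric is K\"ahler, so the Levi form of $u$ at $\xi$ is a positive multiple of ${\rm Hess}\,u(\xi,\xi)+{\rm Hess}\,u(i\xi,i\xi)$, and parallel transport is complex linear. If the Levi form vanishes at $\xi$, then $\xi$ is the transport of a vector of $T_yY\cap iT_yY$. Hence $\xi=0$.
\end{proof}

\end{document}
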